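\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\mdeg}{\operatorname{mdeg}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Surjectivity of Lie polynomial maps]{Surjectivity of Lie polynomial maps\\ and the second derived algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

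\begin{abstract}
We show that a Lie polynomial whose leading form lies outside the second derived algebra of the free Lie algebra is surjective on every complex or compact semisimple Lie algebra. There is no restriction on the degree, the number of variables, the lower order terms or the rank. The same holds for split semisimple Lie algebras over real and $p$-adic fields. We also prove that a group word outside the second derived subgroup defines a map which is open at the identity on the corresponding Lie groups. Polynomials and words inside the second derived algebra or subgroup are not covered.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Got\^o~\cite{goto} and Brown~\cite{brown}, that every element of a compact connected semisimple group or of a complex semisimple Lie algebra is a commutator, have led to a large literature on the values of more general expressions. For Lie algebras, the general problem was posed by Bandman, Gordeev, Kunyavski\u\i\ and Plotkin \cite[Question 1.1]{bgkp}: given a Lie polynomial $P$ and a semisimple Lie algebra $\g$, can the equation
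\[
P(X_1,\ldots,X_k)=A
\]
be solved for all $A\in\g$, or at least for generic $A$? They solved it for generic $A$ whenever $P$ is not an identity of $\fsl_2$, and for all $A$ when $P$ is a non-zero linear combination of the Engel monomials $[\ldots[[x,y],y],\ldots,y]$.

In this paper we solve the equation for all $A$ when $P$ lies outside an explicit proper linear subspace of the polynomials of degree at most $d$. The subspace does not depend on $\g$.

We need some notation to state the result. Let $L$ be the free Lie algebra on $x_1,\ldots,x_k$ over a field $K$, and put $L'=[L,L]$ and $L''=[L',L']$. Assign an integer weight $\omega_i$ to each $x_i$, the basic choice being $\omega_i=1$, and write $P=\sum P_\nu$ as the sum of its components of weight $\nu$. For $P\notin L''$, the \emph{degree} and the \emph{metabelian degree} of $P$ are
\[
\deg P=\max\{\,\nu\mid P_\nu\ne 0\,\},\qquad
\mdeg P=\max\{\,\nu\mid P_\nu\notin L''\,\}.
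\]

A field $K$ is \emph{large} if every smooth curve over $K$ with a rational point has infinitely many of them. Algebraically closed, real closed, $p$-adic and pseudo-algebraically closed fields are large, see Pop~\cite{pop}. Throughout the paper, $K$ has characteristic different from $2$ and $3$, and $\g$ is the Lie algebra of a simply connected simple algebraic group $\G$ over $K$. We assume that either $\G$ is split, or $K=\R$ and $\G(\R)$ is compact.

\begin{theorem}\label{T:main}
Let $K$ be large, and let $P\in L\setminus L''$ satisfy
\[
\deg P<2\,\mdeg P
\]
for some choice of weights. Then every non-central element of $\g$ is a value of $P:\g^k\to\g$.
\end{theorem}

In characteristic zero the center of $\g$ is trivial, so that $P$ is surjective. Surjectivity passes to direct sums, and the choice $\omega_i=1$ gives the following.

\begin{corollary}\label{C:leading}
Suppose that the homogeneous component of $P$ of highest degree is not in $L''$. Then $P$ is surjective on every split semisimple Lie algebra over a large field of characteristic zero, and on every compact semisimple Lie algebra.
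\end{corollary}

For $k,d\ge 2$, this covers all the polynomials of degree at most $d$ outside a subspace of codimension $(d-1)\binom{k+d-2}{d}$, the dimension of the degree $d$ part of $L/L''$. A version for finite fields is given in Corollary~\ref{C:finite}.

Our second result concerns the free group $F$ on $x_1,\ldots,x_k$ and its second derived subgroup $F''$.

\begin{theorem}\label{T:word}
Let $K$ be $\R$, $\C$ or a finite extension of $\Q_p$, and let $w\in F\setminus F''$. For every neighborhood $U$ of the identity in $\G(K)$, the set $w(U^k)$ is a neighborhood of the identity. Similarly, every $P\in L\setminus L''$ maps each neighborhood of zero in $\g^k$ onto a neighborhood of zero in $\g$.
\end{theorem}

Let us compare these statements with earlier work. The Engel polynomials of \cite{bgkp} are linear in $x$, and they satisfy the hypothesis of Corollary~\ref{C:leading}. For those particular polynomials the result of \cite{bgkp} allows more fields than ours. Polynomials of degree at most four have been studied by \v Spenko~\cite{spenko} and by Anzis, Emrich and Valiveti~\cite{aev}. See \cite{kmr} for the case of $\fsl_2$, and \cite{ks} for the question of which subsets occur as images. For the commutator word, Theorem~\ref{T:word} is due to D'Andrea and Maffei~\cite{dm} in the compact case, and Avni, Gelander, Kassabov and Shalev~\cite{agks} have results of this kind in the $p$-adic case. The condition $w\notin F''$ was used by Elkasapy and Thom~\cite{et}, who proved that such a word is surjective on $SU(n)$ when $n$ has no small prime factor, and by Bandman and Zarhin~\cite{bz} for $PSL_2(\C)$. Theorem~\ref{T:word} is local, but it holds in every rank and type.

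We stress that the question of \cite{bgkp} is not settled here in full. We prove nothing about polynomials in $L''$, some of which are not surjective. Nor do we decide Larsen's question, discussed in \cite{et}, on the global surjectivity of word maps in large rank.

The proofs start from tuples in a Cartan subalgebra $\ft$, at which $P$ vanishes. As in \cite{brown,bgkp}, we conjugate $A$ into the sum of the root spaces, on which the linearization of $P$ is invertible. For Engel polynomials this already gives the solution. In general there are non-linear terms, which become small after a rescaling when $\deg P<2\mdeg P$. They cannot be absorbed directly, because the linearization misses the directions in $\ft$. We recover these directions by showing that every non-central adjoint orbit meets the sum of the root spaces \emph{transversally} at some rational point.

\section{Linearization along a Cartan subalgebra}

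In this section we compute the derivative of a Lie polynomial at a commuting tuple, and choose tuples at which it is non-degenerate.

\subsection{Notation}
Fix a maximal torus of $\G$ defined over $K$, and split if $\G$ is. Let $\ft$ be its Lie algebra and $\Phi$ the root system, which is irreducible. Put $\tilde K=K$ in the split case and $\tilde K=\C$ in the compact case. Then $\g=\ft\oplus\fp$, where
\[
\fp\otimes\tilde K=\bigoplus_{\alpha\in\Phi}\tilde K e_\alpha
\]
and the $e_\alpha$ belong to a Chevalley basis. Since $\G$ is simply connected, $\ft\otimes\tilde K$ is the coroot lattice tensored with $\tilde K$, and $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. If $\alpha+\beta$ is a root then $[e_\beta,e_\alpha]=N_{\beta\alpha}\,e_{\alpha+\beta}$ with $N_{\beta\alpha}\in\{\pm1,\pm2,\pm3\}$. By our assumption on the characteristic, these constants are non-zero in $K$, and each root defines a non-zero linear function on $\ft\otimes\tilde K$. We write $gA$ for $\Ad(g)A$.

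\subsection{The derivatives}
View $L$ inside the free associative algebra on $x_1,\ldots,x_k$. Every $P\in L$ is uniquely of the form $\sum_j(\partial_jP)\,x_j$. Let $\Delta_jP$ be the image of $\partial_jP$ in the commutative polynomial ring $K[z]=K[z_1,\ldots,z_k]$ under $x_i\mapsto z_i$. Note that
\begin{equation}\label{E:leibniz}
\partial_j[P,Q]=P\,\partial_jQ-Q\,\partial_jP .
\end{equation}
The next lemma is a standard consequence of Shmel'kin's embedding~\cite{shmelkin}. We include a proof.

\begin{lemma}\label{L:fox}
An element $P\in L'$ lies in $L''$ if and only if $\Delta_jP=0$ for all $j$.
\end{lemma}

\begin{proof}
Elements of $L'$ map to zero in $K[z]$. By \eqref{E:leibniz}, the map $\Delta=(\Delta_1,\ldots,\Delta_k)$ therefore vanishes on $L''$. It induces a homomorphism of $K[z]$-modules $L'/L''\to K[z]^k$, where $z_i$ acts on $L'/L''$ by $\ad x_i$. Let $b_1,\ldots,b_k$ be the standard basis of $K^k$, and consider the surjection
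\[
\pi:K[z]\otimes\Lambda^2K^k\to L'/L'',\qquad b_i\wedge b_j\mapsto[x_i,x_j].
\]
The composition $\Delta\pi$ is the Koszul differential $b_i\wedge b_j\mapsto z_ib_j-z_jb_i$. Its kernel is the image of $K[z]\otimes\Lambda^3K^k$, and $\pi$ vanishes on this image by the Jacobi identity. Hence $\Delta$ is injective on $L'/L''$.
\end{proof}

For $h=(h_1,\ldots,h_k)\in\ft^k$ and $u\in\fp$, write
\[
h+_ju=(h_1,\ldots,h_j+u,\ldots,h_k),\qquad
\alpha(h)=(\alpha(h_1),\ldots,\alpha(h_k)).
\]

\begin{lemma}\label{L:linear}
Let $P\in L'$. The polynomial map $u\mapsto P(h+_ju)$ from $\fp$ to $\g$ has no constant term. Its linear term maps $\fp$ to itself, and multiplies $e_\alpha$ by $(\Delta_jP)(\alpha(h))$.
\end{lemma}

\begin{proof}
The first claim holds because $\ft$ is abelian. The linear term can be computed in the semidirect product $\ft\ltimes\g$, with $\g$ viewed as an abelian ideal. In this algebra
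\[
Q(h+_ju)=Q(h)+(\partial_jQ)(\ad h_1,\ldots,\ad h_k)\,u
\]
for every $Q\in L$. Indeed, this is true for the generators, and by \eqref{E:leibniz} it is inherited by brackets. It remains to note that $\ad h_i$ multiplies $e_\alpha$ by $\alpha(h_i)$.
\end{proof}

\begin{corollary}\label{C:base}
Let $K$ be infinite and $P\in L'\setminus L''$. There is an index $j$ such that, for all $h$ in a non-empty Zariski open subset of $\ft^k$, the linear term of $u\mapsto P(h+_ju)$ is an automorphism of $\fp$.
\end{corollary}

\begin{proof}
Choose $j$ with $\Delta_jP\ne0$, using Lemma~\ref{L:fox}. For each root, the map $h\mapsto\alpha(h)$ from $\ft^k\otimes\tilde K$ to $\tilde K^k$ is onto. Hence the determinant $\prod_\alpha(\Delta_jP)(\alpha(h))$ of the linear term is a non-zero polynomial in $h$.
\end{proof}

\section{Transversality of orbits}

Throughout this section the field $K$ is infinite.

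\subsection{Full elements}
The \emph{support} of an element $A=\sum A_\alpha e_\alpha$ of $\fp$ is the set of roots $\alpha$ with $A_\alpha\neq0$. We call $A\in\fp$ \emph{full} if its support generates the root lattice.

\begin{lemma}\label{L:trans}
If $A$ is full then $\fp+[\g,A]=\g$.
\end{lemma}

\begin{proof}
We may extend scalars to $\tilde K$. The $\ft$-component of $[e_{-\alpha},A]$ is $-A_\alpha\alpha^\vee$, so we need the coroots of the support to span $\ft\otimes\tilde K$. Normalize the inner product so that short roots have squared length $2$. Then $\alpha^\vee$ is identified with $\alpha$, $\alpha/2$ or $\alpha/3$. Therefore, after $6$ is inverted, the root and coroot lattices coincide and are generated by the coroots of the support. Since $6$ is invertible in $K$, the claim follows.
\end{proof}

\subsection{Existence of full elements}
We will use the following known fact:
\begin{equation}\label{E:brown}
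\text{the $\G(K)$-orbit of a non-central element of $\g$ meets $\fp$.}
\end{equation}
In the split case this is due to Brown \cite[Lemma II]{brown}; see also statement \textbf f in \cite[Section 2]{bgkp}. In the compact case it follows from Kostant's theorem~\cite{kostant} that the orthogonal projection of an adjoint orbit to $\ft$ is the convex hull of an orbit of the Weyl group. This convex hull contains the barycenter of that orbit, which is zero.

\begin{proposition}\label{P:full}
The $\G(K)$-orbit of every non-central element of $\g$ contains a full element.
\end{proposition}

\begin{proof}
By \eqref{E:brown} the orbit meets $\fp$. Choose $A$ in the intersection whose support $S$ has the largest possible cardinality. Then $S$ is not empty. Let $\Lambda$ be the subgroup of the root lattice generated by $S$, and suppose that some root does not belong to $\Lambda$.

Since $\Phi$ is irreducible, the non-empty sets $\Phi\cap\Lambda$ and $\Phi\setminus\Lambda$ are not orthogonal. Hence there are $\beta\in\Phi\setminus\Lambda$ and $\alpha\in S$ with $(\alpha,\beta)\ne0$. Changing the sign of $\beta$ if necessary, we have $(\alpha,\beta)<0$. As $\beta\neq-\alpha$, the sum $\alpha+\beta$ is a root. It is not in $\Lambda$, and in particular not in $S$.

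Let $\G_\beta$ be the subgroup generated by the root subgroups of $\pm\beta$. It is connected and defined over $K$. Its group of $K$-points is $SL_2(K)$ in the split case and $SU(2)$ in the compact case, and is Zariski dense. The subspace
\[
\bigoplus_{\gamma\ne\pm\beta}\tilde Ke_\gamma
\]
is invariant under $\G_\beta$, because it is a sum over $\beta$-strings of roots. It contains $A$, since $\pm\beta\notin S$. Thus $gA\in\fp$ for all $g\in\G_\beta(K)$.

Consider the regular functions $g\mapsto(gA)_\gamma$ on $\G_\beta$, for $\gamma\in S\cup\{\alpha+\beta\}$. Those with $\gamma\in S$ are non-zero at the identity. The remaining one has derivative $N_{\beta\alpha}A_\alpha\ne0$ at the identity in the direction of $e_\beta$. So none of them vanishes identically, and there is $g\in\G_\beta(K)$ at which all of them are non-zero. The support of $gA$ is then larger than $S$, a contradiction.
\end{proof}

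\section{Proof of Theorem \ref{T:main}}

\subsection{Rescaling}
If $P$ contains a linear term $cx_i$ with $c\neq 0$, we obtain any value $A$ by setting $x_i=A/c$ and the other variables equal to zero. Assume therefore that $P\in L'$. The image of $P$ is invariant under $\G(K)$, and large fields are infinite. By Proposition~\ref{P:full} it is enough to show that every full element $A$ is a value of $P$.

Put $d=\deg P$ and $m=\mdeg P$. Since $m\le d<2m$, we have $m>0$. Apply Corollary~\ref{C:base} to $P_m$ to find $j$ and $h\in\ft^k$ such that the linear term $D$ of $u\mapsto P_m(h+_ju)$ is an automorphism of $\fp$. For $\ep\in K^*$ and $v\in\fp$, multiply the $i$th entry of the tuple $h+_j\ep^mv$ by $\ep^{-\omega_i}$, and evaluate $P$ on the result. We obtain the value
\begin{equation}\label{E:F}
E(\ep,v)=\sum_{\nu\le d}\ep^{-\nu}\,P_\nu(h+_j\ep^mv).
\end{equation}

\begin{lemma}\label{L:limit}
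The map $E$ is polynomial in $\ep$ and $v$, and $E(0,v)=Dv$.
\end{lemma}

\begin{proof}
In the $\nu$th summand of \eqref{E:F}, the part of degree $r$ in $v$ carries the factor $\ep^{rm-\nu}$. The part with $r=0$ vanishes by Lemma~\ref{L:linear}. If $r\ge2$ then $rm-\nu\ge2m-d>0$. Now let $r=1$. For $\nu>m$ we have $P_\nu\in L''$, and the linear part vanishes by Lemmas~\ref{L:fox} and~\ref{L:linear}. For $\nu<m$ the exponent $m-\nu$ is positive. For $\nu=m$ we get $Dv$.
\end{proof}

\subsection{Deforming the solution}
Consider the closed subscheme
\[
X=\{\,(\ep,v,g)\in\mathbb A^1\times\fp\times\G\mid E(\ep,v)=gA\,\}.
\]
By Lemma~\ref{L:limit}, it contains the $K$-point $\xi=(0,D^{-1}A,1)$. The derivative of $E(\ep,v)-gA$ at $\xi$ with respect to $(v,g)$ is
\[
\fp\oplus\g\to\g,\qquad(\dot v,\eta)\mapsto D\dot v-[\eta,A],
\]
and this map is onto by Lemma~\ref{L:trans}. Hence $X$ is smooth at $\xi$, and $\ep$ is part of a regular system of parameters at $\xi$ defined over $K$. Setting the other parameters equal to zero, we obtain a smooth connected curve in $X$, defined over $K$ and passing through $\xi$, on which $\ep$ is not constant.

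Since $K$ is large, this curve has infinitely many $K$-points, and only finitely many of them have $\ep=0$. Choose one with $\ep\neq0$. Then $gA=E(\ep,v)$ is a value of $P$, and therefore so is $A$. This completes the proof of Theorem~\ref{T:main}.

\subsection{Finite fields}

\begin{corollary}\label{C:finite}
Given $\Phi$, $k$ and $d$, there is $q_0$ with the following property. Let $q\ge q_0$ be a prime power coprime to $6$, and let $P$ be a Lie polynomial over $\mathbb F_q$ in $k$ variables, of degree $d$, whose component of degree $d$ is not in $L''$. Then every non-central element of the split algebra $\g$ of type $\Phi$ over $\mathbb F_q$ is a value of $P$.
\end{corollary}

\begin{proof}
For fixed $\Phi$, $k$ and $d$, the assertion is a first order sentence about the field. If it failed for infinitely many $q$ coprime to $6$, it would fail in a non-principal ultraproduct of the corresponding fields. Such an ultraproduct has characteristic different from $2$ and $3$. It is pseudo-algebraically closed~\cite{ax}, hence large. This contradicts Theorem~\ref{T:main}.
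\end{proof}

\subsection{The hypotheses}
Put $Z=[x,y]$ and $Q=[[Z,x],[Z,y]]\in L''$; this polynomial was considered in \cite{bgkp}. For $x,y\in\fsl_2(K)$ we have $\tr(Zx)=\tr(Zy)=0$, so that $Z$ anticommutes with $x$ and $y$. Consequently
\[
Q=4\,(ZxZy-ZyZx)=-4Z^3=4\det(Z)\,Z .
\]
Thus $Q$ is not an identity of $\fsl_2(K)$, but it takes no non-zero nilpotent value. The hypothesis of Corollary~\ref{C:leading} therefore cannot be replaced by the one used for generic values in \cite{bgkp}.

A bound on the degree is needed in Theorem~\ref{T:main} as well. With all weights equal to one, the polynomial $P=Z+Q$ has $\mdeg P=2$ and $\deg P=6$. On $\fsl_2(\Q_p)$ we have $\det P=\delta(1+4\delta)^2$, where $\delta=\det Z$. For odd $p$, the valuation of this number is either non-negative or divisible by $3$. Hence no matrix of determinant $1/p$ is a value of $P$. So the constant $2$ in Theorem~\ref{T:main} cannot be replaced by any number greater than $3$. We do not know whether a bound on the degree is needed over $\C$.

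\section{Word maps near the identity}

In this section $K$ is $\R$, $\C$ or a finite extension of $\Q_p$, and $G=\G(K)$ carries its analytic topology.

\subsection{Linearization}
The following lemma takes the place of Corollary~\ref{C:base}.

\begin{lemma}\label{L:word}
Let $w\in F'\setminus F''$. There are an index $j$ and elements $t_1,\ldots,t_k\in G$, arbitrarily close to the identity, such that
\[
f(u)=\log w(t_1,\ldots,\exp(u)\,t_j,\ldots,t_k)
\]
is defined and analytic for small $u\in\fp$, vanishes at $0$, and has an automorphism of $\fp$ as its derivative at $0$.
\end{lemma}

\begin{proof}
By the theorem of Magnus~\cite{magnus}, a word lies in $F''$ if and only if all its Fox derivatives have zero image in $\Z[F/F']=\Z[z_1^{\pm1},\ldots,z_k^{\pm1}]$. Choose $j$ such that the image $\theta$ of $\partial w/\partial x_j$ is not zero.

Let $t_i=\exp h_i$ for a small $h\in\ft^k$. The $t_i$ commute, so $w(t_1,\ldots,t_k)=1$. By the product rule, the derivative of $f$ at $0$ is $\partial w/\partial x_j$ evaluated at the operators $\Ad t_i$. It therefore multiplies $e_\alpha$ by
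\[
\theta\bigl(e^{\alpha(h_1)},\ldots,e^{\alpha(h_k)}\bigr).
\]
Exponentials of distinct linear forms are linearly independent in characteristic zero, so this is a non-zero convergent power series in $h$. The product of these series over $\alpha\in\Phi$ is again non-zero, and it does not vanish identically on any neighborhood of $0$ in $\ft^k$.
\end{proof}

\subsection{Proof of Theorem \ref{T:word}}
If $w\notin F'$, some $x_i$ has exponent sum $e\ne0$. Setting the other variables equal to $1$ gives the map $x\mapsto x^e$, which is a local isomorphism of analytic manifolds at the identity. So let $w\in F'\setminus F''$. We may assume that $U$ is open.

Suppose that there is a sequence $g_n\to1$ with $g_n\notin w(U^k)$. Then $g_n\neq1$, and we may write $g_n=\exp A_n$ with $0\neq A_n\to0$. Choose $\ep_n\in K^*$ tending to $0$ such that the elements $\ep_n^{-1}A_n$ stay in a compact subset of $\g\setminus\{0\}$. After passing to a subsequence, they converge to some $A\ne0$. Conjugating $U$ and all the $g_n$ by a single element of $G$, we may assume by Proposition~\ref{P:full} that $A$ is full.

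Now choose $t_1,\ldots,t_k\in U$ and $f$ as in Lemma~\ref{L:word}, and let $D$ be the derivative of $f$ at $0$. The map $E(\ep,v)=\ep^{-1}f(\ep v)$ extends analytically to a neighborhood of $(0,D^{-1}A)$ in $K\times\fp$, with $E(0,v)=Dv$. By Lemma~\ref{L:trans}, the map
\[
(\ep,v,\gamma)\mapsto(\ep,\;\gamma E(\ep,v))\in K\times\g,\qquad\gamma\in G,
\]
is a submersion at $(0,D^{-1}A,1)$. It therefore has a continuous local section through this point, defined near $(0,A)$. Applying the section to $(\ep_n,\ep_n^{-1}A_n)$ for large $n$, we find $v_n\to D^{-1}A$ and $\gamma_n\to1$ such that $\Ad(\gamma_n)f(\ep_nv_n)=A_n$. This means that
\[
g_n=w\bigl(\gamma_nt_1\gamma_n^{-1},\ldots,\gamma_n\exp(\ep_nv_n)\,t_j\gamma_n^{-1},\ldots,\gamma_nt_k\gamma_n^{-1}\bigr).
\]
The arguments on the right converge to $t_1,\ldots,t_k$, and so they belong to $U$ for large $n$. This contradicts the choice of $g_n$.

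For a Lie polynomial $P\notin L'$ the assertion is clear. For $P\in L'\setminus L''$ the same argument applies to $f(u)=P(h+_ju)$, since the tuple $h$ in Corollary~\ref{C:base} can be chosen arbitrarily small. \qed

\subsection{Elements far from the identity}
Over $\C$, the local statement has a global consequence.

\begin{corollary}
Let $K=\C$ and $w\notin F''$. Let $\lambda:\C^*\to G$ be a cocharacter, and let $u\in G$ be a unipotent element commuting with its image. Then $\lambda(c)\,u$ is a value of $w$ for all but finitely many $c\in\C^*$.
\end{corollary}

\begin{proof}
The centralizer of $\lambda(\C^*)$ is a connected reductive group, so the conjugacy class of $u$ in it has the identity in its closure. By Theorem~\ref{T:word}, we may therefore assume that $u$ is an interior point of $w(G^k)$. Then $\lambda(c)u\in w(G^k)$ for all $c$ close to $1$. By Chevalley's theorem, the set of $c$ with this property is a constructible subset of $\C^*$. Being infinite, it has finite complement.
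\end{proof}

For instance, for every $w\notin F''$ and every $n\geq 2$, the matrix $\operatorname{diag}(c,\ldots,c,c^{1-n})$ is a value of $w$ on $SL_n(\C)$ for all but finitely many $c$.

\begin{thebibliography}{99}

\bibitem{aev} B.~Anzis, Z.~Emrich and K.~Valiveti, \emph{On the images of Lie polynomials evaluated on Lie algebras}, Linear Algebra Appl. \textbf{469} (2015), 51--75.

\bibitem{agks} N.~Avni, T.~Gelander, M.~Kassabov and A.~Shalev, \emph{Word values in $p$-adic and adelic groups}, Bull. London Math. Soc. \textbf{45} (2013), 1323--1330.

\bibitem{ax} J.~Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968), 239--271.

\bibitem{bgkp} T.~Bandman, N.~Gordeev, B.~Kunyavski\u\i\ and E.~Plotkin, \emph{Equations in simple Lie algebras}, J. Algebra \textbf{355} (2012), 67--79; arXiv:1012.4106.

\bibitem{bz} T.~Bandman and Yu.~Zarhin, \emph{Surjectivity of certain word maps on $PSL(2,\C)$ and $SL(2,\C)$}, Eur. J. Math. \textbf{2} (2016), 614--643.

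\bibitem{brown} G.~Brown, \emph{On commutators in a simple Lie algebra}, Proc. Amer. Math. Soc. \textbf{14} (1963), 763--767.

\bibitem{dm} A.~D'Andrea and A.~Maffei, \emph{Commutators of small elements in compact semisimple groups and Lie algebras}, J. Lie Theory \textbf{26} (2016), 683--690.

\bibitem{et} A.~Elkasapy and A.~Thom, \emph{About Got\^o's method showing surjectivity of word maps}, Indiana Univ. Math. J. \textbf{63} (2014), 1553--1565; arXiv:1207.5596.

\bibitem{goto} M.~Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.

\bibitem{kmr} A.~Kanel-Belov, S.~Malev and L.~Rowen, \emph{The images of Lie polynomials evaluated on matrices}, Comm. Algebra \textbf{45} (2017), 4801--4808.

\bibitem{ks} H.~Kishnani and A.~Singh, \emph{Images of Lie polynomials on simple Lie algebras}, arXiv:2605.19512.

\bibitem{kostant} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 413--455.

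\bibitem{magnus} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. \textbf{40} (1939), 764--768.

\bibitem{pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996), 1--34.

\bibitem{shmelkin} A.~L.~Shmel'kin, \emph{Wreath products of Lie algebras and their application in group theory}, Trudy Moskov. Mat. Obshch. \textbf{29} (1973), 247--260.

\bibitem{spenko} \v S.~\v Spenko, \emph{On the image of a noncommutative polynomial}, J. Algebra \textbf{377} (2013), 298--311.

\end{thebibliography}

\end{document}
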